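\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\conv}{\operatorname{conv}}

\title[Local models for general measurements]{Local hidden variable models for noisy singlets under general measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\subsection*{Abstract}
We consider the two-qubit Werner state of visibility $v$ under measurements
given by arbitrary positive operator measures (POVMs). For projective
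measurements this state is Bell local exactly when $v\leq1/K_G(3)$, where
$K_G(3)$ is the Grothendieck constant of order three. For POVMs, local models
have been available only up to the steering threshold $v=1/2$. We construct a
local model for all POVMs on both sides up to $v=27/(32K_G(3))>0.58$. Hence
there are steerable two-qubit Werner states whose nonlocality is not revealed
by any POVMs. We also show that the threshold is exactly $1/K_G(3)$ in two
cases: when one party has arbitrary POVMs and the other has two-outcome POVMs,
and when both have projective, trine and tetrahedral POVMs.

\subsection*{Mathematics Subject Classification}
81P40 (Primary); 81P15, 46B28, 52A40 (Secondary).

\subsection*{Keywords and phrases}
Werner state, local hidden variable model, positive operator measure,
Grothendieck constant, steering, convex order.

\section{Introduction}

Ever since Werner \cite{Werner} found entangled states whose measurement
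statistics have a local classical explanation, the main test case of the
subject has been the singlet mixed with white noise,
\[
  \rho_v=v\,|\psi^-\rangle\langle\psi^-|+(1-v)\,I/4,\qquad 0\leq v\leq1.
\]
Surveys are given in \cite{ADA} for local models and in \cite{UCNG} for
steering. The state is entangled for $v>1/3$ and steerable for $v>1/2$
\cite{WJD}. Ac\'in, Gisin and Toner \cite{AGT}, building on Tsirelson
\cite{Tsirelson}, showed that it is local for \emph{projective} measurements
if and only if $v\leq1/K_G(3)$, and it is known that
$1/K_G(3)\geq1/1.4546>0.687$ \cite{DIBKGP}.

Much less is known when the parties may use \emph{positive operator measures}.
These can increase the value of a Bell expression on two qubits
\cite{VB,ZCWZ}, so they cannot be discarded on general grounds. Barrett
\cite{Barrett} obtained a local model for $v\leq5/12$. The simulation of noisy
POVMs by projective measurements \cite{OGWA,HQVNB} raised this to about
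$0.45$; it costs a factor of about $\sqrt{2/3}$ on each side where it is used.
The best bound known to us is $v=1/2$, due to Zhang and Chitambar \cite{ZC}
and to Renner \cite{Renner}, and recently extended to Bell-diagonal states in
\cite{Zhang}. It comes from a local hidden \emph{state} model, and no model of
that kind exists beyond $1/2$. The range $v>1/2$ is explicitly left open in
\cite{ZC}. In particular, it has not been decided whether POVMs reveal the
nonlocality of every steerable state $\rho_v$.

In this article we show that they do not, and we find the exact threshold in
two intermediate settings. Whether the threshold for arbitrary POVMs on
\emph{both} sides equals $1/K_G(3)$ is not decided here; we prove that it is
at least $27/32$ of this number.

The material is arranged as follows. Sec.~\ref{sec:prelim} reduces POVMs to
measures on the sphere and puts the projective model in an invariant form. In
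Sec.~\ref{sec:one} we extend that model, at no cost in visibility, to
arbitrary POVMs on one side (Theorem~\ref{th:one}). Sec.~\ref{sec:frames}
treats regular simplices on both sides, again without loss
(Theorem~\ref{th:frames}), and in fact with a surplus for triangles. A
geometric lemma is proved in Sec.~\ref{sec:geometry}, and it is used in
Sec.~\ref{sec:both} to turn this surplus into a model for all POVMs
(Theorem~\ref{th:both}). The final Sec.~\ref{sec:consequences} draws two
consequences and describes the remaining gap.

Unlike the models of \cite{Barrett,ZC,Renner}, ours do not assign a quantum
state to either party. They use an optimal projective model only through its
correlations and its symmetry, so any new upper bound for $K_G(3)$ improves
them. The idea of responding to sign patterns in an orthonormal basis adapted
to the POVM is taken from \cite{Renner}, and the ``weak'' responses of
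Sec.~\ref{sec:frames} are projective simulations of the kind studied in
\cite{OGWA,HQVNB}. To pass to the two-sided setting, we let the parties take
turns in using a nonlinear response that can be more strongly correlated than
the quantum measurement itself.

\section{Preliminaries on local models}\label{sec:prelim}

We write $\Sp$ for the unit sphere of $\R^3$ and
$\sigma=(\sigma_1,\sigma_2,\sigma_3)$ for the Pauli matrices. For $a,a'\in\R$
and $b,b'\in\R^3$ one has
\begin{equation}\label{eq:born}
  \tr\big[\rho_v\,(aI+b\cdot\sigma)\otimes(a'I+b'\cdot\sigma)\big]
  =aa'-v\,b\cdot b'.
\end{equation}
A \emph{POVM} is a $\sigma$-additive map $M$ from the Borel sets of a standard
Borel space $\Omega$ to the positive operators on $\C^2$, with $M(\Omega)=I$.
The two parties are called Alice and Bob.

\begin{definition}
Let $\mathcal A$ and $\mathcal B$ be classes of POVMs. The state $\rho_v$ is
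\emph{local for} $(\mathcal A,\mathcal B)$ if there are a probability space
$\Lambda$ and Markov kernels $K_M$, $M\in\mathcal A$, and $L_N$,
$N\in\mathcal B$, from $\Lambda$ to the respective outcome spaces, such that
\[
  \tr[\rho_v\,M(X)\otimes N(Y)]=\E\big[K_M(\lambda,X)L_N(\lambda,Y)\big]
\]
for all $M\in\mathcal A$, $N\in\mathcal B$ and all Borel sets $X$, $Y$. Here
$\E$ is the integral over $\lambda\in\Lambda$. The kernels are called
\emph{responses}.
\end{definition}

Since $\rho_0$ is a product state and local models can be mixed, locality of
$\rho_v$ implies that of $\rho_{v'}$ for all $v'\leq v$.

A Borel probability measure $\nu$ on $\Sp$ is \emph{centred} if
$\int x\,d\nu(x)=0$. It then defines the POVM
$M_\nu(X)=\int_X(I+x\cdot\sigma)\,d\nu(x)$. The following lemma is the
two-dimensional case of the measurable diagonalization of operator densities;
see \cite{HPY} for the general result.

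\begin{lemma}\label{lem:diag}
For every POVM $M$ there are a centred measure $\nu$ and a Markov kernel $k$
from $\Sp$ to $\Omega$ such that $M(X)=\int k(x,X)\,dM_\nu(x)$ for all Borel
sets $X\subset\Omega$.
\end{lemma}

\begin{proof}
Let $p=\frac12\tr M$. By the Radon--Nikod\'ym theorem,
$dM=(I+m\cdot\sigma)\,dp$ with a Borel function $m:\Omega\to\R^3$, $|m|\leq1$.
Write $m=|m|u$ with a Borel function $u:\Omega\to\Sp$. Then
\[
  I+m\cdot\sigma=\sum_\pm\frac{1\pm|m|}2\,(I\pm u\cdot\sigma).
\]
Consider the probability measure
$\sum_\pm\int\frac12(1\pm|m(\omega)|)\,\delta_{(\omega,\pm u(\omega))}\,dp(\omega)$
on $\Omega\times\Sp$. Let $\nu$ be its marginal on $\Sp$ and $k$ its
disintegration over $\nu$. This gives the formula for $M$, and $\nu$ is
centred because $M(\Omega)=I$.
\end{proof}

A response for $M_\nu$, composed with $k$, is a response for $M$. Hence it is
enough to construct responses for the POVMs $M_\nu$. By \eqref{eq:born}, the
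outcomes of $M_\nu$ and $M_{\nu'}$ in the state $\rho_v$ have the joint
distribution
\begin{equation}\label{eq:joint}
  (1-v\,x\cdot y)\,d\nu(x)\,d\nu'(y).
\end{equation}

Recall that $K_G(3)$ is the least constant $K$ such that
\begin{equation}\label{eq:groth}
  \sum_{i,j}c_{ij}\,x_i\cdot y_j\leq
  K\max_{\varepsilon_i,\delta_j=\pm1}\sum_{i,j}c_{ij}\varepsilon_i\delta_j
\end{equation}
for all finite real matrices $(c_{ij})$ and all $x_i,y_j\in\Sp$. By convexity,
\eqref{eq:groth} then holds for all $x_i,y_j$ in the unit ball. We put
\[
  v_0=1/K_G(3).
\]
The next lemma is the projective model of \cite{Tsirelson,AGT}. We include a
proof because we need a version that is both measurable and invariant.

\begin{lemma}\label{lem:model}
There are a probability space $\Lambda_0$ and jointly measurable functions
$A,B:\Sp\times\Lambda_0\to[-1,1]$, regarded as random functions on $\Sp$, with
the following properties.

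{\rm(a)} $A(-x)=-A(x)$ and $B(-y)=-B(y)$ for all $x,y\in\Sp$.

{\rm(b)} For every $T\in O(3)$, the pair $(A\circ T,B\circ T)$ has the same
law as $(A,B)$.

{\rm(c)} $\E[A(x)B(y)]=-v_0\,x\cdot y$ for all $x,y\in\Sp$.
\end{lemma}

\begin{proof}
Let $Q$ be the set of pairs $(a,b)$ from the unit ball of the real space
$L^\infty(\Sp)$. It is compact and metrizable in the weak$^*$ topology, and
$(a,b)\mapsto a\otimes b$ is weak$^*$ continuous from $Q$ to
$L^\infty(\Sp\times\Sp)$. Thus the integrals $\int a\otimes b\,d\pi$, where
$\pi$ is a probability measure on $Q$, form a weak$^*$ compact convex set.

Suppose that $g(x,y)=-v_0\,x\cdot y$ is not in this set. Then there is
$\varphi\in L^1(\Sp\times\Sp)$ with
$\int\varphi g>\sup_Q\int\varphi\,(a\otimes b)$. By approximation we may take
$\varphi=\sum\varphi_{ij}\chi_{E_i\times F_j}$, where $(E_i)$ and $(F_j)$ are
finite partitions into sets of positive measure. Let
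$c_{ij}=\varphi_{ij}|E_i||F_j|$, and let $-x_i$ and $y_j$ be the barycentres
of $E_i$ and $F_j$. Taking $a$ and $b$ constant on the parts, we get
\[
  v_0\sum c_{ij}\,x_i\cdot y_j>
  \max_{\varepsilon_i,\delta_j=\pm1}\sum c_{ij}\varepsilon_i\delta_j,
\]
contrary to \eqref{eq:groth}. Hence $g=\int a\otimes b\,d\pi$ for some $\pi$.

Let $\tilde a(x)$ be the upper limit of the averages of $a$ over the caps of
radius $1/n$ about $x$, and let
$\hat a(x)=\frac12(\tilde a(x)-\tilde a(-x))$. This is a Borel function of
$(a,x)$. Since $g$ is odd in each variable, $g=\int\hat a\otimes\hat b\,d\pi$
almost everywhere. Equip $\Lambda_0=Q\times O(3)$ with the product of $\pi$
and the Haar measure, and at the point $(a,b,U)$ put $A(x)=\hat a(Ux)$ and
$B(y)=\hat b(Uy)$. Then (a) and (b) are clear, and (c) holds for almost all
$(x,y)$ by Fubini's theorem. The left side of (c) is continuous in $(x,y)$, by
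the continuity of translations in $L^2(O(3))$ and dominated convergence. So
(c) holds everywhere.
\end{proof}

We keep $A$ and $B$ fixed from now on. Taking $T=-I$ in (b), we see that
\begin{equation}\label{eq:odd}
  \E[\Psi(A,B)]=0\qquad\text{whenever}\quad\Psi(-A,-B)=-\Psi(A,B),
\end{equation}
for any bounded measurable function $\Psi$ of finitely many values of $A$ and
$B$. Taking for $T$ the reflection in the plane orthogonal to $x'$, we obtain
\begin{equation}\label{eq:orth}
  \E[A(x)A(x')]=0\qquad\text{whenever}\quad x\cdot x'=0.
\end{equation}

\section{General measurements on one side}\label{sec:one}

Let $\nu$ be a centred measure. Choose an orthonormal basis $e_1,e_2,e_3$ of
eigenvectors of the matrix $\int xx^{\mathsf T}d\nu(x)$, and in this section
write $x_i=x\cdot e_i$. For $x\in\Sp$ and $w\in[-1,1]^3$, define
\begin{equation}\label{eq:f}
  f_\nu(x,w)=1+\sum_ix_iw_i+\sum_{i<j}x_ix_jw_iw_j.
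\end{equation}

\begin{lemma}\label{lem:quadratic}
For each $w\in[-1,1]^3$, the function $f_\nu(\cdot,w)$ is a probability
density with respect to $\nu$.
\end{lemma}

\begin{proof}
Its integral is $1$, since $\int x_i\,d\nu=0$ and $\int x_ix_j\,d\nu=0$ for
$i\neq j$. If $w\in\{-1,1\}^3$, then $\sum x_i^2w_i^2=1$, and hence
\[
  f_\nu(x,w)=\tfrac12\Big(1+\sum_ix_iw_i\Big)^2\geq0.
\]
As $f_\nu$ is affine in each $w_i$, it is nonnegative on the whole cube.
\end{proof}

\begin{theorem}\label{th:one}
Let $\mathcal A$ be the class of all POVMs and $\mathcal B$ the class of all
POVMs with two outcomes. Then $\rho_v$ is local for $(\mathcal A,\mathcal B)$
if and only if $v\leq1/K_G(3)$.
\end{theorem}

\begin{proof}
For $M_\nu$, Alice responds with the distribution $f_\nu(x,w)\,d\nu(x)$, where
$w_i=A(e_i)$. A two-outcome POVM of Bob is determined by one operator
$aI+b\,y\cdot\sigma$, where $y\in\Sp$ and $0\leq b\leq\min(a,1-a)$. He gives
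the corresponding outcome with probability $a+bB(y)\in[0,1]$.

By \eqref{eq:odd} and \eqref{eq:orth}, $\E[f_\nu(x,w)]=1$. By \eqref{eq:odd},
the constant and quadratic terms of \eqref{eq:f} are uncorrelated with $B(y)$.
Therefore
\[
  \E\big[f_\nu(x,w)(a+bB(y))\big]=a+b\sum_ix_i\,\E[A(e_i)B(y)]
  =a-v_0b\,x\cdot y.
\]
This agrees with \eqref{eq:born} for $v=v_0$.

Conversely, suppose that $\rho_v$ is local for projective measurements. Then
the correlation $-v\,x\cdot y$ is an average of products of a function of $x$
and a function of $y$, both with values in $[-1,1]$. It follows that
\eqref{eq:groth} holds with $K=1/v$, so that $v\leq v_0$.
\end{proof}

If both parties responded in this way, their quadratic terms would contribute
expectations $\E[A(e_i)A(e_j)B(e'_k)B(e'_l)]$, about which
Lemma~\ref{lem:model} gives no usable information. The construction of the
next section avoids such terms.

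\section{Regular simplices on both sides}\label{sec:frames}

For $n\in\{2,3,4\}$, a \emph{regular $n$-frame} is a tuple
$t=(t_1,\dots,t_n)\in\Sp^n$ with $t_j\cdot t_k=-1/(n-1)$ for $j\neq k$. Then
$\sum t_j=0$, and the operators $(I+t_j\cdot\sigma)/n$ form a POVM. For
$n=2,3,4$ this is a projective, a trine, or a tetrahedral (symmetric
informationally complete) POVM, respectively.

Given such a frame, let $d_{jk}=(t_j-t_k)/|t_j-t_k|$ and
\[
  D_j=\frac1{n(n-1)}\sum_{k\neq j}A(d_{jk}).
\]
Clearly $|D_j|\leq1/n$, and $\sum D_j=0$ because $d_{kj}=-d_{jk}$. Since
$|t_j-t_k|^2=2n/(n-1)$ and $\sum_{k\neq j}(t_j-t_k)=nt_j$, we have
\begin{equation}\label{eq:moment}
  \frac1{n(n-1)}\sum_{k\neq j}d_{jk}=\frac{w_n}n\,t_j,\qquad
  w_n=\sqrt{\frac n{2(n-1)}}.
\end{equation}
For each sign $\xi=\pm1$, the numbers $1/n+\xi D_j$ form a probability vector,
which we call a \emph{weak response}. Its even part under $A\mapsto-A$ is
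constant. For $n\geq3$ the odd part can be enlarged if this property is given
up.

\begin{lemma}\label{lem:strong}
Let $n\in\{3,4\}$, and put
\[
  q_j=\frac32|D_j|+\frac1n\Big(1-\frac32\sum_k|D_k|\Big).
\]
For each $\xi=\pm1$, the numbers $q_j+\frac32\xi D_j$ form a probability
vector. Moreover, $q_j$ is unchanged under $A\mapsto-A$, and $\E[q_j]=1/n$.
\end{lemma}

\begin{proof}
Choose signs $s_j$ with $|D_j|=s_jD_j$. At most $\lfloor n^2/4\rfloor$ pairs
$j<k$ have $s_j\neq s_k$, and hence
\[
  \sum_j|D_j|=\frac1{n(n-1)}\sum_{j<k}(s_j-s_k)A(d_{jk})
  \leq\frac{2\lfloor n^2/4\rfloor}{n(n-1)}=\frac23
\]
for both $n=3$ and $n=4$. Thus $q_j\geq\frac32|D_j|$, and also $\sum q_j=1$.
This proves the first claim, and the evenness is obvious. Every permutation of
the frame is induced by an element of $O(3)$. By Lemma~\ref{lem:model}(b), the
expectations $\E[q_j]$ are therefore all equal.
\end{proof}

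We call these the \emph{strong responses}. The same definitions apply to Bob,
with $B$ in place of $A$, and we mark his quantities with a prime.

Enlarge $\Lambda_0$ to $\Lambda$ by adjoining two shared random variables,
independent of each other and of $(A,B)$: a fair coin, and a sign $\xi$ with
\[
  \E[\xi]=\frac{2\sqrt6}5<1.
\]
Alice's response to a regular $n$-frame $t$ is
\[
  F_j^t=\begin{cases}
    \frac12+D_j, & n=2,\\[2pt]
    q_j+\frac32\xi D_j, & n\geq3\text{ and the coin shows heads},\\[2pt]
    \frac1n+\xi D_j, & n\geq3\text{ and the coin shows tails}.
  \end{cases}
\]
Bob's response $G_k^{t'}$ is defined in the same way, with heads and tails
interchanged. Both are jointly measurable in the frame and the point of
$\Lambda$. Finally, we set
\[
  \theta_2=w_2=1,\qquad
  \theta_3=\sqrt{3/2}\,w_3=\sqrt{9/8},\qquad
  \theta_4=\sqrt{3/2}\,w_4=1.
\]

\begin{proposition}\label{prop:frames}
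For every regular $n$-frame $t$ and every regular $n'$-frame $t'$, we have
$\E[F_j^t]=1/n$, $\E[G_k^{t'}]=1/n'$, and
\[
  \E\big[F_j^tG_k^{t'}\big]
  =\frac1{nn'}\big(1-v_0\,(\theta_nt_j)\cdot(\theta_{n'}t'_k)\big).
\]
\end{proposition}

\begin{proof}
Write $F_j^t=P_j+\zeta D_j$, where $P_j$ is either $1/n$ or $q_j$, and
$\zeta\in\{1,\xi,\frac32\xi\}$. Likewise write
$G_k^{t'}=P'_k+\zeta'D'_k$. Condition on the coin and on $\xi$. At most one
party uses a strong response, so at least one of $P_j$, $P'_k$ is constant.
Hence $P_jP'_k$ has mean $1/(nn')$. The terms $P_jD'_k$ and $D_jP'_k$ have
mean zero by \eqref{eq:odd}. By Lemma~\ref{lem:model}(c) and
\eqref{eq:moment},
\[
  \E[D_jD'_k]=-\frac{v_0w_nw_{n'}}{nn'}\,t_j\cdot t'_k.
\]
It remains to compute $\E[\zeta\zeta']$. If $n=n'=2$, it is $1$. If
$n,n'\geq3$, then $\zeta\zeta'=\frac32\xi^2=\frac32$ identically. In the mixed
case it equals $\frac12(\frac32+1)\E[\xi]=\sqrt{3/2}$. In all cases
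$\E[\zeta\zeta']\,w_nw_{n'}=\theta_n\theta_{n'}$, as required. The marginals
follow by summation.
\end{proof}

\begin{theorem}\label{th:frames}
Let $\mathcal A$ consist of all projective, trine and tetrahedral POVMs, in
all orientations. Then $\rho_v$ is local for $(\mathcal A,\mathcal A)$ if and
only if $v\leq1/K_G(3)$.
\end{theorem}

\begin{proof}
Let Alice respond with $\theta_n^{-1}F_j^t+(1-\theta_n^{-1})/n$, and Bob
similarly. By Proposition~\ref{prop:frames}, this reproduces \eqref{eq:born}
for $v=v_0$. The converse was shown in the proof of Theorem~\ref{th:one}.
\end{proof}

Notice that $\theta_3>1$. The model thus simulates triangles that reach outside
the Bloch ball, and we are going to exploit this.

\section{Approximation by diameters and triangles}\label{sec:geometry}

Put $r_0=\sqrt{27/32}$, so that $r_0/\theta_3=\sqrt3/2$. Our aim is to show
that any subset of $\Sp$ surrounding the origin comes close to all the points
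of some regular $2$-frame or $3$-frame. We first estimate the position of one
face of an inscribed tetrahedron.

\begin{lemma}\label{lem:face}
Let $\Delta$ be a tetrahedron with vertices in $\Sp$ and with $0$ in its
interior. Let $o$ be a point of $\partial\Delta$ nearest to $0$, and
$\eta=|o|$. Then $o$ is the circumcentre of a face which is an acute triangle,
and the angles $\alpha,\beta,\gamma$ of this face satisfy
\[
  \eta^2\leq2(1-\eta)^2\cos\alpha\cos\beta\cos\gamma.
\]
\end{lemma}

\begin{proof}
The ball of radius $\eta$ about $0$ lies in $\Delta$ and touches
$\partial\Delta$ at $o$. So $\Delta$ has only one supporting plane at $o$, and
$o$ is an interior point of a face, whose unit normal is $N=o/\eta$. It
follows that $o$ is the circumcentre of this face, that the face is acute, and
that its circumradius is $r=\sqrt{1-\eta^2}$.

Write the points of $\R^3$ as $o+z-hN$ with $z\perp N$ and $h\in\R$. The
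origin has $(z,h)=(0,\eta)$, and the fourth vertex has $(z,h)=(z_0,H)$ with
$0<H\leq1+\eta$. For $i=1,2,3$, let $a_i$ be the length of the $i$th side of
the face, $d_i>0$ its distance from $o$, and $n_i\perp N$ its outer unit
normal. The other face through this side lies in the plane
\[
  n_i\cdot z+\tau_ih=d_i,\qquad\tau_i=(d_i-n_i\cdot z_0)/H.
\]
Its distance from the origin is at least $\eta$, which means that
$d_i-\tau_i\eta\geq\eta\sqrt{1+\tau_i^2}$. Squaring gives
$2\eta\tau_i\leq d_i-\eta^2/d_i$. We multiply by $a_i$, add, and use
$\sum a_in_i=0$, to obtain
\[
  \eta^2\sum\frac{a_i}{d_i}\leq\Big(1-\frac{2\eta}H\Big)\sum a_id_i
  \leq\frac{1-\eta}{1+\eta}\sum a_id_i.
\]
The side opposite to the angle $\alpha$ has length $2r\sin\alpha$ and distance
$r\cos\alpha$ from $o$. By the standard identities for the angles of a
triangle,
\[
  \sum\frac{a_i}{d_i}=2\tan\alpha\tan\beta\tan\gamma,\qquad
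  \sum a_id_i=4r^2\sin\alpha\sin\beta\sin\gamma.
\]
Inserting these and $r^2=1-\eta^2$ proves the claim.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $X\subset\Sp$ and $0\in\conv X$. Then there are $n\in\{2,3\}$, a regular
$n$-frame $t$, and points $x_1,\dots,x_n\in X$ such that
$\theta_nt_j\cdot x_j\geq r_0$ for all $j$.
\end{lemma}

\begin{proof}
By Carath\'eodory's theorem we may assume that $X$ is the vertex set of a
simplex with $0$ in its relative interior. If $X$ has two points, it is itself
a regular $2$-frame. If it has three points, they form an acute triangle with
circumcentre $o=0$, and we put $\eta=0$. If it has four points, we take the
face given by Lemma~\ref{lem:face}.

In the last two cases we have an acute triangle with vertices $x_j\in X$,
angles $\alpha\leq\beta\leq\gamma$, and circumradius $r=\sqrt{1-\eta^2}$.
Since $2\cos\beta\cos\gamma\leq1-\cos\alpha$, Lemma~\ref{lem:face} gives
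$\eta\leq u/(1+u)$, where $u=\sqrt{\cos\alpha\,(1-\cos\alpha)}\leq1/2$. Thus
\[
  r^2\geq R(\alpha):=1-\Big(\frac u{1+u}\Big)^2\geq\frac89.
\]
The function $u$ increases and $R$ decreases on $0<\alpha\leq60^\circ$.

We have two ways of choosing the frame. The longest side has length
$2r\sin\gamma$. If $x,x'$ are its endpoints and $t_1=-t_2=(x-x')/|x-x'|$, then
$t_1\cdot x=t_2\cdot x'=r\sin\gamma$. So the lemma holds with $n=2$ if
\begin{equation}\label{eq:pair}
  r^2\sin^2\gamma\geq27/32=0.84375.
\end{equation}
Next, the unit vectors $(x_j-o)/r$ lie on a great circle and divide it into
arcs $2\alpha,2\beta,2\gamma$. Each arc differs from $120^\circ$ by at most
$2\delta$, where $\delta=\max(60^\circ-\alpha,\gamma-60^\circ)$. Hence the
angular displacements of these vectors from a regular $3$-frame on the same
circle lie in an interval of length $2\delta$. After a rotation of the frame,
all three displacements have size at most $\delta$, and then
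$t_j\cdot x_j\geq r\cos\delta$. So the lemma holds with $n=3$ if
\begin{equation}\label{eq:triple}
  r^2\cos^2\delta\geq3/4.
\end{equation}

To see that one of these conditions is satisfied, let
$\alpha_0=\arccos0.826$, which is about $34.3^\circ$. At $\alpha_0$ we have
$u^2=0.143724$, so that $1/3<u<0.38$ and $R(\alpha_0)>0.92417$.

If $\gamma\geq80^\circ$, then $r^2\sin^2\gamma>\frac89\cdot0.969>0.86$. If
$\alpha\leq\alpha_0$, we use $\gamma\geq90^\circ-\alpha/2$ to get
\[
  r^2\sin^2\gamma\geq R(\alpha_0)\,\frac{1+\cos\alpha_0}2
  >0.92417\cdot0.913>0.84376.
\]
In both cases \eqref{eq:pair} holds. If $\delta\leq23^\circ$, then
$r^2\cos^2\delta>\frac89\cdot0.847>3/4$, which is \eqref{eq:triple}.

In the only remaining case, $\alpha_0<\alpha<37^\circ$ and
$\delta=60^\circ-\alpha$. On this interval, with derivatives taken in radians,
$u'=(2\cos\alpha-1)\sin\alpha/(2u)\leq3/2$, and hence
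$(u/(1+u))'\leq27/32$. As $u/(1+u)\leq1/3$, it follows that
$(\log R)'\geq-\frac34\cdot\frac{27}{32}>-0.64$. On the other hand, the
logarithmic derivative of $\cos^2(60^\circ-\alpha)$ is at least
$2\tan23^\circ>0.84$. So $R(\alpha)\cos^2(60^\circ-\alpha)$ increases on the
interval. Since $\sin\alpha_0>0.5636$, we have
$\cos(60^\circ-\alpha_0)>0.901$, and therefore
\[
  r^2\cos^2\delta>0.92417\cdot0.901^2>0.7502.
\]
Thus \eqref{eq:triple} holds in this case as well.
\end{proof}

\section{General measurements on both sides}\label{sec:both}

We now write every POVM, with its Bloch vectors shortened by the factor $r_0$,
as a mixture of the relabelled diameters and enlarged triangles of
Sec.~\ref{sec:frames}. The passage from an inequality for convex functions to
such a mixture is a duality argument in the manner of Strassen
\cite{Strassen}.

\begin{lemma}\label{lem:convex}
Let $\Phi:\R^3\to\R$ be convex. There are $n\in\{2,3\}$ and a regular
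$n$-frame $t$ such that, for every centred measure $\nu$,
\[
  \int\Phi(r_0x)\,d\nu(x)\leq\frac1n\sum_{j=1}^n\Phi(\theta_nt_j).
\]
\end{lemma}

\begin{proof}
Neither side changes when a linear function is subtracted from $\Phi$. The
function $a\mapsto\max_{x\in\Sp}(\Phi(r_0x)-r_0a\cdot x)$ on $\R^3$ is
continuous and tends to infinity with $|a|$. We may therefore assume that it
attains its minimum at $a=0$. Let $\mu$ be this minimum, and let
$X=\{x\in\Sp\,|\,\Phi(r_0x)=\mu\}$. Then $0\in\conv X$. Otherwise some vector
$e$ would satisfy $e\cdot x>0$ on the compact set $X$, and $a=\varepsilon e$
would give a smaller value for small $\varepsilon>0$.

We claim that $\Phi(z)\geq\mu$ whenever $z\cdot x\geq r_0$ for some $x\in X$.
By continuity we may assume that $z\cdot x>r_0$. For small $\varepsilon>0$,
the point $z'=r_0x-\varepsilon(z-r_0x)$ lies in the ball of radius $r_0$, on
which $\Phi\leq\mu$. Hence
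\[
  \mu=\Phi(r_0x)\leq\frac{\Phi(z')+\varepsilon\Phi(z)}{1+\varepsilon}
  \leq\frac{\mu+\varepsilon\Phi(z)}{1+\varepsilon},
\]
and the claim follows. For the frame given by Lemma~\ref{lem:cover} we thus
have $\Phi(\theta_nt_j)\geq\mu$ for all $j$, whereas
$\int\Phi(r_0x)\,d\nu(x)\leq\mu$.
\end{proof}

Let $Z$ be the compact metric space of all triples $z=(n,t,y)$, where
$n\in\{2,3\}$, $t$ is a regular $n$-frame, and $y=(y_1,\dots,y_n)\in\Sp^n$.
The points $y_j$ serve as outcome labels. To each $z\in Z$ we attach the
$(\R\times\R^3)$-valued measure
\[
  m_z=\frac1n\sum_{j=1}^n(1,\theta_nt_j)\,\delta_{y_j}
\]
on $\Sp$.

\begin{lemma}\label{lem:mixture}
For every centred measure $\nu$ there is a Borel probability measure $\pi_\nu$
on $Z$ such that
\[
  \int_Zm_z(X)\,d\pi_\nu(z)=\int_X(1,r_0x)\,d\nu(x)
\]
for all Borel sets $X\subset\Sp$.
\end{lemma}

\begin{proof}
The map $z\mapsto m_z$ is weak$^*$ continuous into the dual of
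$C(\Sp,\R\times\R^3)$. Hence the measures $\int m_z\,d\pi(z)$, where $\pi$ is
a probability measure on $Z$, form a weak$^*$ compact convex set. If the lemma
fails, the Hahn--Banach theorem gives continuous functions $c:\Sp\to\R$ and
$b:\Sp\to\R^3$ with
\[
  \int\big(c(x)+b(x)\cdot r_0x\big)\,d\nu(x)>
  \max_{z\in Z}\frac1n\sum_{j=1}^n\big(c(y_j)+b(y_j)\cdot\theta_nt_j\big).
\]
The function $\Phi(p)=\max_{y\in\Sp}(c(y)+b(y)\cdot p)$ is convex on $\R^3$.
The left side above is at most $\int\Phi(r_0x)\,d\nu(x)$. The labels $y_j$
can be chosen independently, so the right side equals
$\max_{n,t}\frac1n\sum_j\Phi(\theta_nt_j)$. This contradicts
Lemma~\ref{lem:convex}.
\end{proof}

Combining this with the responses of Sec.~\ref{sec:frames}, we arrive at our
main result.

\begin{theorem}\label{th:both}
Let $\mathcal A$ be the class of all POVMs. Then $\rho_v$ is local for
$(\mathcal A,\mathcal A)$ whenever
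\[
  v\leq\frac{27}{32\,K_G(3)},
\]
and in particular whenever $v\leq0.58$.
\end{theorem}

\begin{proof}
For centred measures $\nu$ and $\nu'$, define the Markov kernels
\begin{align*}
  K_\nu(\lambda,X)&=\int_Z\sum_{j=1}^nF_j^t(\lambda)\chi_X(y_j)\,
    d\pi_\nu(n,t,y),\\
  L_{\nu'}(\lambda,Y)&=\int_Z\sum_{k=1}^{n'}G_k^{t'}(\lambda)\chi_Y(y'_k)\,
    d\pi_{\nu'}(n',t',y')
\end{align*}
from $\Lambda$ to $\Sp$. Consider the bilinear form
$[(a,b),(a',b')]=aa'-v_0\,b\cdot b'$ on $\R\times\R^3$. By Fubini's theorem,
Proposition~\ref{prop:frames} and Lemma~\ref{lem:mixture},
\begin{align*}
  \E\big[K_\nu(\lambda,X)L_{\nu'}(\lambda,Y)\big]
  &=\int_Z\int_Z[m_z(X),m_{z'}(Y)]\,d\pi_{\nu'}(z')\,d\pi_\nu(z)\\
  &=\int_X\int_Y(1-v_0r_0^2\,x\cdot y)\,d\nu'(y)\,d\nu(x).
\end{align*}
This is \eqref{eq:joint} for $v=v_0r_0^2=27/(32K_G(3))$, and
Lemma~\ref{lem:diag} extends the model to all POVMs. The numerical statement
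follows from the bound $K_G(3)\leq1.4546$ of \cite{DIBKGP}, since
$27/(32\cdot1.4546)>0.58$.
\end{proof}

\section{Consequences and the remaining gap}\label{sec:consequences}

Steering and Bell nonlocality are known to be inequivalent for general
measurements \cite{QVCADAB}. We can now see this already in the Werner family
of two qubits, with steering in both directions. Indeed, $\rho_v$ is symmetric
in the two parties and is steerable with projective measurements for every
$v>1/2$ \cite{WJD}, so Theorem~\ref{th:both} gives:

\begin{corollary}
For $1/2<v\leq0.58$, the state $\rho_v$ is steerable in both directions and
has a local hidden variable model for all POVMs.
\end{corollary}

The response of Sec.~\ref{sec:one} also applies when a qubit is sent from one
party to the other. For projective measurements, the connection between this
problem and $K_G(3)$ is studied in \cite{DMBV}.

\begin{corollary}
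Let $v\leq1/K_G(3)$. Suppose that a sender knows $y\in\Sp$ and a receiver
knows a POVM $M$. With shared randomness and one bit of communication, the
receiver can produce an outcome distributed as that of $M$ in the state
$\frac12(I+v\,y\cdot\sigma)$.
\end{corollary}

\begin{proof}
We may take $v=v_0$ and $M=M_\nu$. The sender transmits a random sign $s$
whose conditional mean, given $\lambda$, is $-B(y)$. The receiver responds
with $f_\nu(x,w)\,d\nu(x)$, where $w_i=sA(e_i)$. The quadratic term of
\eqref{eq:f} does not depend on $s$ and has mean zero by \eqref{eq:orth}. The
linear term has mean $v_0\,x\cdot y$. Hence the outcome has the required
distribution $(1+v_0\,x\cdot y)\,d\nu(x)$.
\end{proof}

\begin{remark}
Let $v_{\rm POVM}$ be the supremum of the visibilities at which $\rho_v$ is
local for all POVMs on both sides. We have proved that
\[
  \frac{27}{32\,K_G(3)}\leq v_{\rm POVM}\leq\frac1{K_G(3)}.
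\]
We do not know whether the second inequality is an equality. The only loss of
visibility in our construction occurs in Lemma~\ref{lem:cover}, and the factor
$27/32$ is not claimed to be optimal. If $\rho_v$ violates a Bell inequality
for some $v\leq1/K_G(3)$, then by Theorem~\ref{th:one} \emph{each} party must
use a measurement with at least three outcomes. By Theorem~\ref{th:frames},
projective, trine and tetrahedral POVMs alone cannot produce such a violation.
\end{remark}

\end{document}
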